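\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Type-specific Treatment Effects in Event-study\\ with a Fixed Number of Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under type-specific parallel trends, each of $K$ latent types follows its own time trend. Recovering the types by clustering requires the number of pretreatment periods to diverge. We show that a fixed number suffices when the errors are stationary within type. The error distributions are unknown, may differ across types and cohorts, and may have any serial dependence. Unless two trends differ only by a seasonal pattern, $O(K^3)$ pretreatment periods identify the number of types, their trends and shares, and the ATT at a given horizon. They also identify the type-specific ATT if effects are mean independent of transitory pretreatment shocks. We construct $\sqrt n$-consistent, asymptotically normal estimators, although units cannot be classified consistently. The estimators use a polynomial in a unit's outcomes that is exactly unbiased for its type indicator. For generic trends, $3K$ pretreatment periods give a closed-form estimator.
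\end{abstract}

\noindent\textbf{Keywords}: event-study, latent types, short panel, finite mixture, stationarity

\noindent\textbf{JEL classification codes}: C14, C23, C38

\section{Introduction}

An event-study compares the outcome paths of units treated at different dates. It is informative if those paths would have been parallel, on average, without treatment. Shin (2024) asks for this only within latent types. With a type $k_i\in\{1,\dots,K\}$, a treatment date $E_i$ and an untreated outcome $Y_{it}(\infty)$, the requirement is
\begin{equation}\label{pt}
\E[Y_{it}(\infty)-Y_{is}(\infty)\mid k_i,E_i]=\lambda_t(k_i)-\lambda_s(k_i).
\end{equation}
That paper estimates the types by $K$-means and obtains an average treatment effect on the treated (ATT) for each type. Its theory relies on classifying every unit correctly, and assumes that the number of pretreatment periods grows like a power of the number of units $n$. Many panels have a large $n$ and few periods. The noise in a unit's history then does not average out, a fixed fraction of units is misclassified, and the resulting bias does not shrink with $n$.

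We show that type-specific effects can be learned in such panels. The main new restriction is that the deviations from the type's trend are stationary. Their distribution is otherwise free. It may depend on the type, the cohort and any permanent trait of the unit, and no independence, Markov or mixing condition is imposed.

There are three main results. First, the model is globally identified from a fixed number of periods (Theorem \ref{T1}). The condition on the trends is that no gap between two of them is removed by seasonal adjustment. Types that differ by a slope, by one break, or even in a single period are covered. Second, the number of types can be estimated consistently, and the trends, shares and effects can be estimated at rate $\sqrt n$ with a normal limit (Theorem \ref{T2}). Third, for almost every configuration of trends the required length is linear in $K$, and the estimator is a closed-form function of moments of order at most three (Theorem \ref{T3}).

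To see why stationarity helps, take two types and write $Y_{it}(\infty)=\lambda_t(k_i)+V_{it}$. The characteristic function of the untreated outcome at time $t$ is
\[
c_1(s)e^{\ii s\lambda_t(1)}+c_2(s)e^{\ii s\lambda_t(2)},\qquad c_k(s)=\E\big[e^{\ii sV_{it}}\one\{k_i=k\}\big].
\]
Each period adds an equation for every $s$ and adds no unknown function. These equations alone are not enough: if the types have equal shares and equal error distributions, their labels can be exchanged in any one period. We therefore use the same equations for blocks of consecutive periods. The main task is to exclude every competing set of trends, for every choice of error distributions. We show that a competitor must coincide with the truth after a moving-sum filter, and then that the filter can be removed.

The paper contributes to the literature on latent heterogeneity in panels. Clustering methods (Bonhomme and Manresa, 2015; Shin, 2024) need long panels. Short-panel identification of nonparametric mixtures has mostly used conditional independence across periods (Hall and Zhou, 2003; Allman, Matias and Rhodes, 2009; Bonhomme, Jochmans and Robin, 2016) or a Markov structure (Kasahara and Shimotsu, 2009). For event-studies, Ahn and Kasahara (2026) use a mixture of Markov chains with discrete outcomes, and Ishimaru (2026) uses three conditionally independent blocks of outcomes and completeness. Callaway and Karami (2023) allow serial correlation in a factor model, with covariates serving as instruments. We need no instrument and no restriction on the form of the serial dependence. Our restriction is the time homogeneity familiar from Manski (1987), Athey and Imbens (2006) and Chernozhukov, Fern\'andez-Val, Hahn and Newey (2013), imposed on the whole error process and within unobserved groups.

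The closest identification idea is that of Kitamura and Laage (2018), who study mixtures of regressions in which each component is shifted by a covariate; see also Hunter and Young (2012). With time as the covariate, our one-period distributions have this form. Their arguments use continuous variation in the covariate, which a short panel does not offer. Our substitute is a counting lemma for exponential sums. It rests on a standard principle from tropical linear algebra and unit equations: in a vanishing sum, the leading exponent occurs at least twice (Develin, Santos and Sturmfels, 2005; Evertse, Schlickewei and Schmidt, 2002). The closed-form estimator combines covariance differencing (Paulraj and Kailath, 1986) with the spectral method for third moments (Anandkumar et al., 2014).

Section 2 presents the model and the identification theorem. Section 3 constructs the estimator, Section 4 gives its limit distribution, and Section 5 adds covariates. All proofs are in the Appendix.

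\section{Model}

We observe $(\{Y_{it}\}_{t=1}^{S},E_i)$ for $i=1,\dots,n$. No unit is treated in periods $1,\dots,T$, and $S=T+T_1$. The treatment date $E_i$ lies in $\{T+1,\dots,S,\infty\}$. Both $T$ and $T_1$ are fixed. The observed outcome is $Y_{it}=Y_{it}(E_i)$, and the individual effect is $\tau_{it}=Y_{it}-Y_{it}(\infty)$. Let $\alpha_i$ be an unobserved permanent trait of any dimension, and let $W_i=(k_i,E_i,\alpha_i)$. A finite measure on $\R^S$ is called \emph{stationary} if its marginals on the first $S-1$ and on the last $S-1$ coordinates agree.

\begin{assumption}\label{A1}
\textsc{(Stationarity within Type)} $Y_{it}(\infty)=\lambda_t(k_i)+V_{it}$, and the conditional distribution of $(V_{i1},\dots,V_{iS})$ given $W_i$ is stationary.
\end{assumption}

\begin{assumption}\label{A2}
\textsc{(No Anticipation)} $\tau_{it}=0$ for $t<E_i$.
\end{assumption}

\begin{assumption}\label{A3}
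\textsc{(Finite Support and Overlap)} $k_i\in\{1,\dots,K\}$ with $K\ge2$, and $\Pr\{k_i=k,E_i=\infty\}>0$ for every $k$.
\end{assumption}

Assumption \ref{A1} implies \eqref{pt}. Unit fixed effects are part of $V_{it}$, so we normalize $\lambda_1(k)=0$. Selection into treatment may depend on $(k_i,\alpha_i)$ in any way.

To state the separation condition, let a polynomial $F(z)=\sum_jf_jz^j$ act on sequences by $(Fx)_t=\sum_jf_jx_{t+j}$. A \emph{moving sum} is a polynomial $z^a+z^{a+1}+\dots+z^b$ with $0\le a\le b$. Let $\cF_d$ be the finite set of products of moving sums with degree at most $d$. It contains $F=1$. Set
\[
D=\max\{2K^3,\;K^2+T_1\}.
\]

\begin{assumption}\label{A4}
\textsc{(Non-seasonal Separation)} $T\ge D+2$. For all $k\ne k'$ and $F\in\cF_D$, the sequence $F(\lambda(k)-\lambda(k'))$ is not constant on $t=1,\dots,T-D$.
\end{assumption}

Moving sums are the filters that remove seasonal patterns, so Assumption \ref{A4} says that the gap between two trends survives seasonal adjustment. The condition on a gap holds in each of the following cases.
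\begin{enumerate}
\item The gap is strictly monotone, as with distinct linear trends. This is because $F$ has nonnegative coefficients.
\item The gap lies outside a finite union of hyperplanes, one for each $F$.
\item The gap is a single jump, or is nonzero in a single period, at a date between $D+2$ and $T-D-1$. Such types are not separated in the long-run average sense of Shin (2024).
\item The gap is defined on the infinite past, has bounded increments, is not periodic on any past half-line, and $T$ is large enough.\footnote{Otherwise one $F\in\cF_D$ annihilates the increments on a half-line. The nonzero roots of $F$ are roots of unity other than $1$. Bounded solutions of this recurrence are periodic with mean zero, so the gap is periodic on a half-line.}
\end{enumerate}

\begin{assumption}\label{A5}
\textsc{(Sampling and Moments)} Units are iid. $V_{it}$ has finite moments of all orders, and $\E[\tau_{it}^4]<\infty$.
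\end{assumption}

The parameters of interest are $\pi(k,e)=\Pr\{k_i=k,E_i=e\}$ and
\begin{gather*}
ATT_t(e)=\E[\tau_{it}\mid E_i=e],\qquad ATT_t(k,e)=\E[\tau_{it}\mid k_i=k,E_i=e],\\
\beta_r(k)=\frac{\sum_{e\le S-r}\pi(k,e)\,ATT_{e+r}(k,e)}{\sum_{e\le S-r}\pi(k,e)}.
\end{gather*}
The last is the dynamic type-specific ATT of Shin (2024). Each parameter is considered only when its conditioning event has positive probability. To split an observed treated outcome among types, we need one more condition.

\begin{assumption}\label{A6}
\textsc{(Effects and Transitory Shocks)} $\E[\tau_{it}\mid W_i,V_{i1},\dots,V_{iT}]=\E[\tau_{it}\mid W_i]$.
\end{assumption}

Effects may thus be random and may vary freely with time, type, cohort and permanent traits. Assumption \ref{A6} is used only for $ATT_t(k,e)$ and $\beta_r(k)$.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1}--\ref{A5} hold. Consider any other structure with at most $K$ types that satisfies Assumptions \ref{A1}, \ref{A2} and \ref{A5} and generates the same distribution of observables. It has exactly $K$ types, and after a relabeling the following hold.
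\begin{enumerate}
\item[\textbf{a.}] The two structures have the same trends $\lambda$, the same distribution of $(Y_{it}(\infty),k_i,E_i)$ for every $t$, and the same $ATT_t(e)$.
\item[\textbf{b.}] If both satisfy Assumption \ref{A6}, they have the same $ATT_t(k,e)$ and $\beta_r(k)$.
\end{enumerate}
\end{theorem}

The competing structure need not satisfy any separation or overlap condition. In particular, $K$ is identified as the smallest number of types compatible with the data. The proof of part (a) uses only first moments. The next result shows that neither stationarity nor the exclusion of seasonal gaps can simply be dropped.

\begin{proposition}\label{P1}
\textbf{a.} Let $K=2$, $T_1=1$ and $T$ be arbitrary. Let the $V_{it}$ be iid $\mathcal N(0,1)$ given $W_i$, let all $\pi(k,e)$ be positive, and let the type shares differ between the two cohorts. Another two-type structure satisfies \eqref{pt} and Assumption \ref{A2}, generates the same observables, and has a different ATT.

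\textbf{b.} Let $K$ be prime and $T\ge2K-2$. Some $K$-type structure satisfies Assumptions \ref{A1}--\ref{A6} with $D$ replaced by $K-2$, and is observationally equivalent to a one-type structure.
\end{proposition}

\section{Estimation}

The estimator has three steps. The first two use never-treated units to estimate $K$ and the trends. The third replaces the type indicators in a diff-in-diff estimator by unbiased estimates of them.

Let $P=\binom K2$. For a sequence $x$ and a length $L$, the \emph{block} at position $r\ge0$ is $x^{[r]}=(x_{r+1},\dots,x_{r+L})$. Given $L$ and a set of positions, define for $s\in\R^L$ the vector and the matrix
\[
\varepsilon(s;y)=\big(e^{\ii\ip{s}{y^{[r]}}}\big)_r,\qquad M(s;\lambda)=\big(\varepsilon(s;\lambda(1)),\dots,\varepsilon(s;\lambda(K))\big).
\]
With $*$ for the conjugate transpose, put
\[
G=\det(M^*M),\qquad A=\operatorname{adj}(M^*M)M^*,\qquad R=GI-MA.
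\]
Then $AM=GI$ and $RM=0$. Where $G\ne0$, the null space of $R$ is the column space of $M$. If all the blocks are untreated, Assumption \ref{A1} gives
\begin{equation}\label{key}
\E[\varepsilon(s;Y_i)\mid W_i]=\varepsilon(s;\lambda(k_i))\;\E\big[e^{\ii\ip{s}{V_i^{[0]}}}\mid W_i\big].
\end{equation}
Throughout, $w$ is the standard normal measure of the relevant dimension.

\begin{enumerate}
\item \textbf{(number of types and pilot)} Fix a bound $\bar\lambda\ge\max_{t,k}|\lambda_t(k)|$. Let $\mathcal M_J$ be the set of probability measures $\sum_{j\le J}\mu_j(\cdot-\lambda'(j))$ on $\R^S$ with stationary nonnegative $\mu_j$ and normalized trends bounded by $\bar\lambda$. Measure the distance $d$ between two distributions by the $L^2(w)$ distance between their characteristic functions. Let $\widehat{\mathbb P}$ be the empirical distribution of the never-treated outcome paths. Define $\widehat K$ as the smallest $J$ with $d(\widehat{\mathbb P},\mathcal M_J)\le n^{-1/4}$. Let $\tilde\lambda$ be the trends of any element of $\mathcal M_{\widehat K}$ within $2n^{-1/4}$ of $\widehat{\mathbb P}$. Use $\widehat K$ for $K$ from here on.

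\item \textbf{(trends)} Use the positions $0,\dots,4P$ and the length $S-4P$. Let $\hat\varphi(s)$ be the never-treated sample mean of $\varepsilon(s;Y_i)$. Among normalized trends, let $\hat\lambda$ be the critical point of
\[
\widehat Q(\lambda')=\int\|R(s;\lambda')\hat\varphi(s)\|^2\,dw(s)
\]
that is nearest to $\tilde\lambda$. By \eqref{key}, the matrix $R$ removes the unknown error distributions at the true trends.

\item \textbf{(effects)} Evaluate the polynomials $\omega_k$ and $Z_{kt}$ defined below at $\hat\lambda$, and replace the expectations in \eqref{est1}--\eqref{est2} by sample means.
\end{enumerate}

For the third step, fix $a\in\{0,P+T_1\}$ and use the positions $a,\dots,a+P$ with length $T-a-P$. These blocks involve only periods $a+1,\dots,T$. Order multi-indices $\nu$ first by total degree and then lexicographically. Expand around $s=0$:
\[
G(s)=\sum_\nu g_\nu s^\nu,\qquad \big(A(s)\varepsilon(s;y)\big)_k=\sum_\nu u_{k\nu}(y)s^\nu .
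\]
Each $u_{k\nu}$ is a polynomial in $y$. Let $\gamma$ be the first index with $g_\gamma\ne0$; its existence is part of Lemma \ref{L1}. In the sample, use the first index with $|g_\gamma(\hat\lambda)|>n^{-1/4}$. Define recursively
\begin{equation}\label{rec}
\psi_{k\nu}=\frac1{g_\gamma}\Big(u_{k,\gamma+\nu}-\sum_{\nu'<\nu}g_{\gamma+\nu-\nu'}\,\psi_{k\nu'}\Big),
\end{equation}
where $g$ is zero at indices with a negative entry. For a real polynomial $p(v)=\sum_\nu p_\nu v^\nu$ in $T-a-P$ variables, put $\Psi^a_{k,p}=\operatorname{Re}\sum_\nu p_\nu\,\nu!\,\ii^{-|\nu|}\psi_{k\nu}$.

\begin{lemma}\label{L1}
Under Assumptions \ref{A1}--\ref{A5}, $G(s)\ne0$ for almost every $s$, and
\[
\E[\Psi^a_{k,p}(Y_i)\mid W_i]=\one\{k_i=k\}\;\E[p(V_i^{[0]})\mid W_i].
\]
\end{lemma}

In particular $\omega_k=\Psi^{P+T_1}_{k,1}$ is an \emph{unbiased classifier}: $\E[\omega_k(Y_i)\mid W_i]=\one\{k_i=k\}$. Weighting a post-treatment outcome by $\omega_k(Y_i)$ is not yet enough, because the weight is correlated with future errors. Stationarity lets us measure this correlation earlier in the panel. For $t>T$ define
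\[
p_{klt}(v_{P+T_1+1},\dots,v_S)=\omega_k(\lambda(l)+v)\,v_t,
\]
a polynomial in $T-P$ consecutive coordinates, and set
\[
Z_{kt}(y)=\omega_k(y)\big(y_t-\lambda_t(k)\big)-\sum_{l=1}^K\Psi^0_{l,p_{klt}}(y).
\]
Appendix B shows that under Assumption \ref{A6},
\begin{equation}\label{unb}
\E[Z_{kt}(Y_i)\mid W_i]=\one\{k_i=k\}\,\E[\tau_{it}\mid W_i].
\end{equation}
The parameters are therefore
\begin{gather}
ATT_t(e)=\E\Big[Y_{it}-Y_{iT}-\sum_k\omega_k(Y_i)\big(\lambda_t(k)-\lambda_T(k)\big)\,\Big|\,E_i=e\Big],\label{est1}\\
\pi(k,e)=\E[\omega_k(Y_i)\one\{E_i=e\}],\qquad ATT_t(k,e)=\frac{\E[Z_{kt}(Y_i)\one\{E_i=e\}]}{\pi(k,e)}.\label{est2}
\end{gather}
The estimator of $\beta_r(k)$ is the ratio of the corresponding sums of sample means.

\section{Asymptotic Theory}

\begin{theorem}\label{T2}
Let Assumptions \ref{A1}--\ref{A6} hold, and let $n\to\infty$ with $T$ and $T_1$ fixed. Then $\Pr\{\widehat K=K\}\to1$. Let $\vartheta$ collect $\lambda$, $\pi(k,e)$, $ATT_t(e)$, $ATT_t(k,e)$ and $\beta_r(k)$. Up to a permutation of the types,
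\[
\sqrt n\,(\hat\vartheta-\vartheta)\xrightarrow{d}\mathcal N(0,\Sigma),
\]
and $\Sigma$ is consistently estimated by the sample variance of the estimated influence functions. Assumption \ref{A6} is needed only for the last two groups of parameters.
\end{theorem}

\noindent\textit{Remark 1.} This is the analogue of Corollary 1 of Shin (2024), with no growth condition on $T$ and no mixing condition. The two sets of assumptions are not nested. A long panel permits nonstationary errors and does not require Assumption \ref{A6}.

\vspace{3mm}

The bound $2K^3$ has to cover all non-seasonal trends. For most trends much less is needed. Let $\rho=K-1$, and write $\delta_t(k)=\lambda_t(k)-\lambda_{t-1}(k)$. Let $H$ be the $(T-1)\times\rho$ matrix with columns $(\delta_t(k)-\delta_t(1))_{t=2}^T$, $k=2,\dots,K$. For $r=0,1,2$, let $H_r$ consist of its rows $r+1,\dots,r+T-3$.

\begin{assumption}\label{A7}
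\textsc{(Rank)} $T\ge\max\{3K,K+T_1\}$, the matrix $(H_0,H_1,H_2)$ has rank $3\rho$, and the last $\rho$ rows of $H$ are linearly independent.
\end{assumption}

\begin{theorem}\label{T3}
If $T\ge\max\{3K,K+T_1\}$, Assumption \ref{A7} holds for Lebesgue almost every $\lambda$. Let Assumptions \ref{A1}--\ref{A3} and \ref{A5}--\ref{A7} hold. Then $\vartheta$ is identified among all structures with at most $K$ types that satisfy Assumptions \ref{A1}, \ref{A2}, \ref{A5} and \ref{A6}. It is an explicit function of the cohort shares and of the cohort moments of outcome increments up to order three. Given $K$, the sample analogue is $\sqrt n$-consistent and asymptotically normal.
\end{theorem}

\noindent\textit{Remark 2.} At short horizons, six pretreatment periods thus suffice for two types and nine for three. The estimator, given in Appendix C.2, uses only linear algebra. Its proof needs only six moments of $V_{it}$. Linear trends fail Assumption \ref{A7} and are covered by Theorems \ref{T1} and \ref{T2}.

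\section{Extension to the Model with Covariates}

Let $X_i=(X_{i1},\dots,X_{iS})$ be observed covariates that treatment does not affect. Include $X_i$ in $W_i$, and replace the outcome equation of Assumption \ref{A1} by
\[
Y_{it}(\infty)=\lambda_t(k_i)+X_{it}^\intercal\theta+V_{it}.
\]
This is the grouped fixed-effects model of Bonhomme and Manresa (2015). The type may be correlated with the covariates.

\begin{corollary}\label{C1}
Let Assumptions \ref{A1}--\ref{A5} hold in this model. Suppose that $\Pr\{k_i=k\mid X_i,E_i=\infty\}>0$ almost surely for every $k$. Suppose also that for every $b\ne0$ the vector $((X_{it}-X_{i,t-1})^\intercal b)_{t=2}^S$ is not almost surely constant among never-treated units. Then $\theta$ is identified among structures with at most $K$ types, and Theorem \ref{T1} applies to $Y_{it}-X_{it}^\intercal\theta$.
\end{corollary}

\section{Conclusion}

Type-specific treatment effects do not require consistent classification. With stationary errors, a fixed number of periods determines the latent trends and provides an unbiased substitute for each type indicator. This gives $\sqrt n$ inference under any form of serial dependence.

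Some questions remain open. The order of seasonal adjustment in Assumption \ref{A4} must in general be at least $K-1$, and we prove sufficiency only at order $2K^3$. The limit theory is pointwise, and we claim no efficiency. The polynomials of Section 3 can have high degree, and we have not studied their finite-sample behavior. With covariates we prove identification only.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ahn, Y., and H. Kasahara (2026). Event-study designs for discrete outcomes with latent transition heterogeneity. arXiv:2603.07914.
\item Allman, E., C. Matias, and J. Rhodes (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Annals of Statistics} 37.
\item Anandkumar, A., R. Ge, D. Hsu, S. Kakade, and M. Telgarsky (2014). Tensor decompositions for learning latent variable models. \emph{Journal of Machine Learning Research} 15.
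\item Athey, S., and G. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74.
\item Bonhomme, S., K. Jochmans, and J.-M. Robin (2016). Estimating multivariate latent-structure models. \emph{Annals of Statistics} 44.
\item Bonhomme, S., and E. Manresa (2015). Grouped patterns of heterogeneity in panel data. \emph{Econometrica} 83.
\item Callaway, B., and S. Karami (2023). Treatment effects in interactive fixed effects models with a small number of time periods. \emph{Journal of Econometrics} 233.
\item Chernozhukov, V., I. Fern\'andez-Val, J. Hahn, and W. Newey (2013). Average and quantile effects in nonseparable panel models. \emph{Econometrica} 81.
\item Develin, M., F. Santos, and B. Sturmfels (2005). On the rank of a tropical matrix. In \emph{Combinatorial and Computational Geometry}, MSRI Publications 52.
\item Evertse, J.-H., H. Schlickewei, and W. Schmidt (2002). Linear equations in variables which lie in a multiplicative group. \emph{Annals of Mathematics} 155.
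\item Hall, P., and X.-H. Zhou (2003). Nonparametric estimation of component distributions in a multivariate mixture. \emph{Annals of Statistics} 31.
\item Hunter, D., and D. Young (2012). Semiparametric mixtures of regressions. \emph{Journal of Nonparametric Statistics} 24.
\item Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.
\item Kasahara, H., and K. Shimotsu (2009). Nonparametric identification of finite mixture models of dynamic discrete choices. \emph{Econometrica} 77.
\item Kitamura, Y., and L. Laage (2018). Nonparametric analysis of finite mixtures. arXiv:1811.02727.
\item Manski, C. (1987). Semiparametric analysis of random effects linear models from binary panel data. \emph{Econometrica} 55.
\item Paulraj, A., and T. Kailath (1986). Eigenstructure methods for direction of arrival estimation in the presence of unknown noise fields. \emph{IEEE Transactions on Acoustics, Speech, and Signal Processing} 34.
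\item Shin, M. (2024). Finitely heterogeneous treatment effect in event-study. arXiv preprint, first posted April 2022; version of September 26, 2024.
\end{list}}

\appendix
\begin{center}{\Large APPENDIX}\end{center}

\section{Mixtures of translated stationary measures}

Put $\ell=T-D-1\ge1$ and $D_m=\sum_{j=m+1}^{2K}\binom j2$. Then $D_1=(4K^3-K)/3$ and $D_K=(7K^3-K)/6$, so for $K\ge2$,
\begin{equation}\label{count}
D_1\le D,\qquad D_K+5P\le D,\qquad 6P\le D,\qquad 2P+T_1\le D.
\end{equation}
The second inequality follows from $5K^2-15K+16>0$. For $0\le r<r'$ let $F_{r,r'}=z^r+\dots+z^{r'-1}$. For every sequence $x$,
\begin{equation}\label{tele}
(F_{r,r'}x)_{t+1}-(F_{r,r'}x)_t=x_{t+r'}-x_{t+r}.
\end{equation}
Applying Assumption \ref{A4} to the product $F_{r,r'}F$ gives the following fact.

\begin{quote}
(S) Let $F$ be a product of moving sums, let $r<r'$ with $\deg F+r'\le D+1$, and let $k\ne k'$. The blocks of $F(\lambda(k)-\lambda(k'))$ at positions $r$ and $r'$ differ, for any block length at least $\ell$.
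\end{quote}

\subsection{A lemma on exponential sums}

\begin{lemma}\label{L2}
Let $r$ range over $N>q^2\binom m2$ values, and let $j=1,\dots,m$. Let $x_{rj}\in\R^L$, and let $v_{rj}(s)$ be a row vector of $q$ polynomials in $s\in\R^L$. Suppose that for each $j\ne j'$ the $N$ vectors $x_{rj}-x_{rj'}$ are distinct. Then there is an index $r^*$ such that, for almost every $s$, every solution $\xi_1,\dots,\xi_m\in\mathbb C^q$ of
\begin{equation}\label{sys}
\sum_{j=1}^m v_{rj}(s)\,\xi_j\,e^{\ii\ip{s}{x_{rj}}}=0\qquad\text{for all }r
\end{equation}
satisfies $v_{r^*j}(s)\xi_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring of finite sums $\sum_xp_x(s)e^{\ii\ip sx}$ with complex rational functions $p_x$. Exponentials with distinct frequencies are linearly independent over polynomials, so this representation is unique. Define the \emph{order} of a nonzero element as the lexicographically largest $x$ with $p_x\ne0$. Orders add under multiplication. Hence $\mathcal R$ is an integral domain, with a fraction field $\mathcal K$.

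Take a solution of \eqref{sys} over $\mathcal K$ and clear denominators, so that its entries lie in $\mathcal R$. Fix $j$. As $r$ varies, the elements $v_{rj}\xi_j$ stay in the span of the $q$ entries of $\xi_j$ over the rational functions. Elements of distinct orders are linearly independent over the rational functions. So the nonzero elements $v_{rj}\xi_j$ take at most $q$ orders.

Suppose equation $r$ has a nonzero term. Since the terms sum to zero, the largest order among them is attained by two indices $j\ne j'$, and
\[
x_{rj}-x_{rj'}=\operatorname{ord}(v_{rj'}\xi_{j'})-\operatorname{ord}(v_{rj}\xi_j).
\]
For a given pair, the right side takes at most $q^2$ values, and the left side takes each value at most once. Thus at most $q^2\binom m2<N$ equations have a nonzero term.

The solution space over $\mathcal K$ is therefore the union, over $r$, of the subspaces on which all terms of equation $r$ vanish. A vector space over an infinite field is not a finite union of proper subspaces, so it equals one of them, say that of $r^*$. Each linear form $\xi\mapsto v_{r^*j}\xi_j$ is then a $\mathcal K$-linear combination of the equations \eqref{sys}. The coefficients are ratios of real-analytic functions, so they are defined outside a null set. Evaluating them at such an $s$ gives the claim.
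\end{proof}

We often use the case $q=1$, $v_{rj}=1$, in which the conclusion is $\xi_j=0$. When the $\xi_j$ are continuous functions of $s$, the conclusion extends to every $s$.

\subsection{Uniqueness of the mixture}

\begin{proposition}\label{P2}
Let $\lambda(1),\dots,\lambda(K)\in\R^S$ satisfy Assumption \ref{A4}. Let $\mu_1,\dots,\mu_K$ be nonzero stationary measures with finite first moments. Suppose that
\[
\sum_{k=1}^K\mu_k(\cdot-\lambda(k))=\sum_{j=1}^J\mu'_j(\cdot-\lambda'(j))
\]
for some $J\le K$, some $\lambda'(j)\in\R^S$ and some stationary nonnegative measures $\mu'_j$. Then $J=K$. After a relabeling, $\lambda(k)-\lambda'(k)$ is constant in $t$, and $\mu_k$ and $\mu'_k$ have equal mass, for every $k$.
\end{proposition}

\begin{proof}
Each term on the right is dominated by the left side, so each $\mu'_j$ has finite first moments.

\emph{Step 1: a filter that pairs the types.} Say that two sequences are in the same class on an interval if they differ by a constant there. Call $m\in\{1,\dots,2K\}$ admissible if, for some $F\in\cF_{D_m}$, the $K+J$ sequences $F\lambda(k)$ and $F\lambda'(j)$ form at most $m$ classes on $1,\dots,T-D_m$. The value $2K$ is admissible with $F=1$. Take the smallest admissible $m$ and a corresponding $F$.

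By Assumption \ref{A4} and $D_m\le D$, no two of the $F\lambda(k)$ share a class. Hence $m\ge K\ge2$. There are exactly $m$ classes, since otherwise $m-1$ would be admissible. Because $F(1)>0$, we can move constants from the trends into the measures so that all members of a class $C$ equal one sequence $x_C$ on $1,\dots,T-D_m$.

Consider blocks of length $T-D_{m-1}$ at the positions $0,\dots,\binom m2$. They lie inside $1,\dots,T-D_m$. Suppose that for two classes the blocks of $x_C-x_{C'}$ at some positions $r<r'$ were equal. By \eqref{tele}, the filter $F_{r,r'}F\in\cF_{D_{m-1}}$ would merge these classes on $1,\dots,T-D_{m-1}$, and it would split no class. This contradicts the minimality of $m$. So for each pair of classes these blocks are distinct.

Define $c_k(s)=\int e^{\ii\ip{s}{(Fv)^{[r]}}}d\mu_k(v)$, and define $c_j'$ likewise. By stationarity they do not depend on $r$. Computing the Fourier transform of the block $(Fy)^{[r]}$ under both representations gives
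\[
\sum_C\Big(\sum_{k\in C}c_k(s)-\sum_{j\in C}c'_j(s)\Big)e^{\ii\ip{s}{x_C^{[r]}}}=0,\qquad r=0,\dots,\tbinom m2 .
\]
By Lemma \ref{L2}, every bracket vanishes identically. At $s=0$ we have $c_k(0)>0$, so the class of each $F\lambda(k)$ contains some $F\lambda'(j)$. These are $K$ different classes, and $J\le K$. Hence $J=m=K$, and each class has one member from each side. After relabeling,
\begin{equation}\label{pair}
F\lambda(k)=F\lambda'(k)\ \text{ on }1,\dots,T-D_K,\qquad c_k=c'_k .
\end{equation}
In particular the masses agree.

\emph{Step 2: removing the filter.} Let $h(k)=\lambda(k)-\lambda'(k)$. Now use blocks of length $\ell+P$ at the positions $r=0,\dots,4P$. By \eqref{count} they lie inside $1,\dots,T-D_K$. Restricting $s$ to its first $\ell+P$ coordinates, \eqref{pair} still applies. Write $e_{rk}(s)=e^{\ii\ip{s}{(F\lambda(k))^{[r]}}}$.

Fix $u\in\{1,\dots,S-4P\}$. By stationarity,
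\[
b_k(s)=\int v_{u+r}\,e^{\ii\ip{s}{(Fv)^{[r]}}}\,d(\mu_k-\mu'_k)(v)
\]
does not depend on $r$. Integrating $y_{u+r}\,e^{\ii\ip{s}{(Fy)^{[r]}}}$ under both representations and using \eqref{pair} gives
\[
\sum_k\big(h_{u+r}(k)c_k(s)+b_k(s)\big)e_{rk}(s)=0,\qquad r=0,\dots,4P.
\]
Apply Lemma \ref{L2} with $q=2$ and $v_{rk}=(h_{u+r}(k),1)$; its hypothesis holds by (S). It yields $r^*$ with $b_k=-h_{u+r^*}(k)c_k$ for all $k$. Thus, for every $r$ and $s$,
\[
\sum_k\big(h_{u+r}(k)-h_{u+r^*}(k)\big)c_k(s)e_{rk}(s)=0 .
\]
Fix $r$ and $s'\in\R^\ell$. For $p=0,\dots,P$, let $s$ carry $s'$ in coordinates $p+1,\dots,p+\ell$ and zeros elsewhere. By stationarity $c_k(s)$ does not depend on $p$, while $e_{rk}(s)$ is the exponential of the block of length $\ell$ at position $r+p\le5P$. By (S), \eqref{count} and Lemma \ref{L2} with $q=1$, each coefficient vanishes. At $s'=0$ this gives $h_{u+r}(k)=h_{u+r^*}(k)$.

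So $h(k)$ is constant on $u,\dots,u+4P$. These intervals overlap and cover $1,\dots,S$. Hence $h(k)$ is constant.
\end{proof}

\section{Proofs for identification}

\subsection{Proof of Lemma \ref{L1}}

There are $P+1$ positions. By \eqref{count}, the block length is at least $\ell$ and the largest position is at most $D$. By (S) and Lemma \ref{L2}, $M(s)$ has full column rank for almost every $s$. So $G\ne0$ almost everywhere. As $G$ is real-analytic, $\gamma$ exists.

Condition on $W_i$, and let $\chi(s)$ be the conditional characteristic function of $V_i^{[0]}$. Its Taylor coefficients are $\chi_\nu=\ii^{|\nu|}\E[(V_i^{[0]})^\nu\mid W_i]/\nu!$. By \eqref{key} and $AM=GI$,
\begin{equation}\label{dual}
\E\big[(A(s)\varepsilon(s;Y_i))_k\mid W_i\big]=\one\{k_i=k\}\,G(s)\chi(s).
\end{equation}
All moments are finite, so we may compare the coefficients of $s^{\gamma+\nu}$. The ordering of multi-indices is compatible with addition. Hence $g_{\gamma+\nu-\nu'}=0$ for $\nu'>\nu$, and
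\[
\E[u_{k,\gamma+\nu}(Y_i)\mid W_i]=\one\{k_i=k\}\Big(g_\gamma\chi_\nu+\sum_{\nu'<\nu}g_{\gamma+\nu-\nu'}\chi_{\nu'}\Big).
\]
Only finitely many indices precede $\nu$. Induction in \eqref{rec} gives $\E[\psi_{k\nu}(Y_i)\mid W_i]=\one\{k_i=k\}\chi_\nu$. The lemma follows by linearity. \qed

\subsection{Proof of Theorem \ref{T1}}

Apply Proposition \ref{P2} to the distribution of the never-treated paths. The competitor has $K$ types and, after normalization and relabeling, the same trends. It therefore satisfies Assumption \ref{A4} and has the same $M$, $A$ and $G$.

Take $a=0$, multiply \eqref{dual} by $\one\{E_i=e\}$ and take expectations:
\[
\E\big[(A(s)\varepsilon(s;Y_i))_k\one\{E_i=e\}\big]=G(s)\,\E\big[e^{\ii\ip{s}{V_i^{[0]}}}\one\{k_i=k,E_i=e\}\big].
\]
The left side is common to the two structures, and $G\ne0$ almost everywhere. So they have the same distribution of $(V_i^{[0]},k_i,E_i)$. By stationarity they have the same distribution of $(Y_{it}(\infty),k_i,E_i)$ for every $t$. This determines $ATT_t(e)$ and proves (a).

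For (b), condition on $W_i$ with $k_i=l$, and write $Y_{it}=\lambda_t(l)+V_{it}+\tau_{it}$. Since $\omega_k$ depends only on pretreatment outcomes, Lemma \ref{L1} and Assumption \ref{A6} give
\begin{multline*}
\E[\omega_k(Y_i)(Y_{it}-\lambda_t(k))\mid W_i]\\
=\one\{l=k\}\E[\tau_{it}\mid W_i]+\E[p_{klt}(V_{i,P+T_1+1},\dots,V_{iS})\mid W_i].
\end{multline*}
By stationarity the last term equals $\E[p_{klt}(V_{i1},\dots,V_{i,T-P})\mid W_i]$. By Lemma \ref{L1} with $a=0$, this is the conditional mean of the sum subtracted in $Z_{kt}$. This proves \eqref{unb}, and hence \eqref{est2}, in both structures and with the same polynomials. Equation \eqref{est1} follows from \eqref{pt} and the unbiasedness of $\omega_k$. \qed

\subsection{Proof of Corollary \ref{C1}}

Condition on $X_i=x$ and $E_i=\infty$. The trends $\lambda_t(k)+x_t^\intercal\theta$ have the same gaps as $\lambda$, so Proposition \ref{P2} applies for almost every $x$. A competitor $(\lambda',\theta')$ thus has the same $K$ increment sequences, up to a permutation that may depend on $x$. Summing over types gives
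\[
K(x_t-x_{t-1})^\intercal(\theta-\theta')=\sum_k\big(\delta'_t(k)-\delta_t(k)\big),\qquad t=2,\dots,S.
\]
The right side does not depend on $x$, so $\theta=\theta'$. The outcomes $Y_{it}-X_{it}^\intercal\theta$ satisfy the assumptions of Theorem \ref{T1}. \qed

\subsection{Proof of Proposition \ref{P1}}

(a) Write $\pi(k\mid e)=\Pr\{k_i=k\mid E_i=e\}$. The function $f(y)=\Pr\{k_i=1\mid Y_i=y,E_i=\infty\}$ is continuous with values in $(0,1)$. The functions $1,y_1,\dots,y_S$ are linearly independent on the unit ball. So there is a bounded $g$ supported on that ball such that, among never-treated units, $\E[g]=0$, $\E[gY_{it}]=0$ for $t\le T$, and $\E[gY_{iS}]=1$.

For small $\epsilon>0$, redraw the types of never-treated units, assigning type 1 with probability $f(Y_i)+\epsilon g(Y_i)$. The shares and the pretreatment means of the types do not change. Their period-$S$ means change by $\epsilon/\pi(1\mid\infty)$ and $-\epsilon/\pi(2\mid\infty)$. Add these amounts to the unobserved $Y_{iS}(\infty)$ of treated units of the respective types. Then \eqref{pt} holds with new trends, and the observables are unchanged. The ATT changes by
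\[
-\epsilon\Big(\frac{\pi(1\mid S)}{\pi(1\mid\infty)}-\frac{\pi(2\mid S)}{\pi(2\mid\infty)}\Big)\ne0 .
\]

(b) Before normalization, let $\lambda_t(k)=\one\{t\equiv k \bmod K\}$. Take iid normal errors, zero effects, and types uniformly distributed in every cohort. The outcome is then stationary given $E_i$, so one type fits the data.

Each gap is $K$-periodic and nonconstant, so it has a nonzero Fourier coefficient at a $K$-th root of unity other than $1$. As $K$ is prime, no moving sum with fewer than $K$ terms vanishes at that root. Hence for $F\in\cF_{K-2}$ the filtered gap is $K$-periodic and nonconstant. It is therefore nonconstant on the first $T-(K-2)\ge K$ periods. \qed

\section{Proofs for estimation}

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1: the pilot.} Let $\mathbb P$ be the distribution of the never-treated paths. Characteristic functions are bounded, so $d(\widehat{\mathbb P},\mathbb P)=O_p(n^{-1/2})$.

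Consider any sequence in $\mathcal M_J$, $J\le K$, that converges to $\mathbb P$ in $d$. Along a subsequence the characteristic functions converge almost everywhere, so the distributions converge weakly to $\mathbb P$ and are tight. The trends are bounded and each translated component is dominated by the mixture, so the component measures are tight too. Along a further subsequence, the trends converge and the component measures converge weakly to stationary measures. The limit represents $\mathbb P$. By Proposition \ref{P2}, $J=K$ and the limiting trends are $\lambda$ up to a permutation.

It follows that $d(\mathbb P,\mathcal M_{K-1})>0$. Since $\mathbb P\in\mathcal M_K$, we get $\Pr\{\widehat K=K\}\to1$. It also follows that $\tilde\lambda\xrightarrow{p}\lambda$ after relabeling.

\emph{Step 2: the Hessian.} Let $L=S-4P$ and $\varphi(s)=\E[\varepsilon(s;Y_i)\mid E_i=\infty]$. By \eqref{key}, $\varphi=Mc$, where each $c_k$ is the Fourier transform of a block of a stationary measure, and $c_k(0)>0$. Let $Q$ be $\widehat Q$ with $\varphi$ in place of $\hat\varphi$. At the true trends $R\varphi=0$. So the Hessian $\mathcal H$ of $Q$ is the quadratic form
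\[
h\mapsto2\int\|\dot R\varphi\|^2dw,
\]
where the dot is the derivative in a direction $h$ with $h_1(k)=0$. We show that $\mathcal H$ is positive definite.

Suppose $\dot R\varphi=0$. Differentiating $RM=0$ gives $R\dot Mc=0$. By (S) and Lemma \ref{L2}, $G\ne0$ almost everywhere. So $\dot Mc$ lies in the column space of $M$ for almost every $s$. That is, for some $\xi_k(s)$,
\[
\sum_k\big(\ip{s}{h(k)^{[r]}}c_k(s)+\xi_k(s)\big)M_{rk}(s)=0,\qquad r=0,\dots,4P.
\]
Lemma \ref{L2} with $q=2$ yields $r^*$ with $\xi_k=-\ip{s}{h(k)^{[r^*]}}c_k$ almost everywhere. Fix $r$ and put $\zeta(k)=h(k)^{[r]}-h(k)^{[r^*]}\in\R^L$. By continuity,
\begin{equation}\label{loc}
\sum_k\ip{s}{\zeta(k)}c_k(s)M_{rk}(s)=0\qquad\text{for all }s.
\end{equation}

For $p=0,\dots,P$, let $s$ carry a vector $s'\in\R^{L-P}$ in coordinates $p+1,\dots,p+L-P$ and zeros elsewhere. Then $c_k(s)$ does not depend on $p$. Apply Lemma \ref{L2} with $q=1$ and $v_{pk}(s')=\ip{s'}{\zeta(k)^{[p]}}$. Since $c_k\ne0$ near the origin, there is $p^*$ such that every $\zeta(k)$ vanishes on $I=\{p^*+1,\dots,p^*+L-P\}$.

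Now take $s$ supported on $I$, and any coordinate $u$. Evaluate \eqref{loc} at $s$ plus $\epsilon$ times the $u$-th unit vector, divide by $\epsilon$, and let $\epsilon\to0$. This gives
\[
\sum_k\zeta_u(k)c_k(s)M_{rk}(s)=0\qquad\text{for all $s$ supported on }I.
\]
Slide a vector of length $L-2P$ through its $P+1$ positions in $I$. Lemma \ref{L2} gives $\zeta_u(k)=0$. In all these applications the positions are at most $6P$ and the lengths are at least $S-6P\ge\ell$, so (S) applies by \eqref{count}.

Thus all blocks of $h(k)$ are equal. So $h(k)$ is constant, and $h=0$ by the normalization.

\emph{Step 3: the trends.} The matrix $R$ and its derivatives in $\lambda'$ are bounded by polynomials in $\|s\|$, uniformly in $\lambda'$. Also $\int(1+\|s\|)^j\|\hat\varphi-\varphi\|^2dw=O_p(1/n)$ for each $j$. So $\widehat Q$ and its first two derivatives converge uniformly in probability to those of $Q$.

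With probability tending to one, $\widehat Q$ is therefore strictly convex on a fixed ball around $\lambda$. It has exactly one critical point there, and this point converges to $\lambda$. Since $\tilde\lambda$ is consistent, that point is $\hat\lambda$. Expanding the first-order condition and using $R\varphi=0$ gives $\sqrt n(\hat\lambda-\lambda)=n^{-1/2}\sum_i\eta_i+o_p(1)$, where
\[
\eta_i=-\frac{2\cdot\one\{E_i=\infty\}}{\Pr\{E_i=\infty\}}\,\mathcal H^{-1}\operatorname{Re}\int\Big(\frac{\partial(R\varphi)}{\partial\lambda^\intercal}\Big)^{*}R\,\varepsilon(s;Y_i)\,dw(s).
\]
Here the derivative acts on $R$ only. The variable $\eta_i$ is bounded and has mean zero.

\emph{Step 4: the effects.} Each $g_\nu$ is smooth in the trends, and only finitely many indices precede $\gamma$. By Step 3, the sample rule selects the true $\gamma$ with probability tending to one, for both values of $a$. With $\gamma$ fixed, $\omega_k$ and $Z_{kt}$ are polynomials of bounded degree whose coefficients are smooth near $\lambda$. They are at most linear in post-treatment outcomes, so their monomials have finite variance by Assumption \ref{A5}.

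Every sample mean in the third step of the estimator is thus of the form $n^{-1}\sum_if(Y_i,E_i;\hat\lambda)$, a smooth function of $\hat\lambda$ and finitely many sample moments. Its influence function is
\[
f(Y_i,E_i;\lambda)-\E[f]+\E[\partial f/\partial\lambda^\intercal]\,\eta_i .
\]
By \eqref{est1}--\eqref{est2}, the parameters are smooth functions of the corresponding expectations. The delta method and the central limit theorem give joint normality. Replacing $\lambda$, $\varphi$, $\mathcal H$ and the expectations by their estimates changes the influence functions by $o_p(1)$ in empirical mean square. So their sample variance is consistent for $\Sigma$. \qed

\subsection{Proof of Theorem \ref{T3}}

Each rank condition fails on an algebraic set, so it suffices to give one example for each. For the first, let column $j$ of $H$ be the unit vector in row $3j$, which is possible because $3\rho\le T-3$. The columns of $(H_0,H_1,H_2)$ are then distinct unit vectors. For the second, take the last $\rho$ rows to be the identity.

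Write $\Delta Y_{it}=\delta_t(k_i)+U_{it}$ for untreated increments. Given $W_i$, the process $U_{it}=V_{it}-V_{i,t-1}$ is stationary with mean zero. In Steps 1--4 all moments are for never-treated units, $\pi_k$ is the share of type $k$ among them, and $x(k)=\delta(k)-\sum_l\pi_l\delta(l)$. Over pretreatment periods, $x(k)=Hb_k$. Here $\sum_k\pi_kb_k=0$, the vectors $\tilde b_k=(1,b_k^\intercal)^\intercal$ are linearly independent, and $\Omega=\sum_k\pi_kb_kb_k^\intercal$ is positive definite.

\emph{Step 1: the span of the trends.} A superscript $+$ deletes the first row of a vector or matrix, and a superscript $-$ deletes the last. For the vector of pretreatment increments, stationarity cancels the error covariance:
\[
\operatorname{Var}(\Delta Y^+)-\operatorname{Var}(\Delta Y^-)=H^+\Omega H^{+\intercal}-H^-\Omega H^{-\intercal}.
\]
The matrix $(H^-,H^+)$ has rank $2\rho$, so its column space $\mathcal V$ is the range of the left side. Suppose $f^-,f^+\in\mathcal V$, say $f^-=H^-a_1+H^+a_2$ and $f^+=H^-a_3+H^+a_4$. On the common coordinates, $H_1a_1+H_2a_2=H_0a_3+H_1a_4$. So $a_2=a_3=0$ and $a_1=a_4$, which gives $f=Ha_1$. The column space of $H$ is thus $\{f:f^-,f^+\in\mathcal V\}$. From now on, let $H$ be any basis of this space, with $b_k$ changed accordingly.

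\emph{Step 2: removing the errors.} Choose matrices $L_r$ with $L_rH_{r'}=\one\{r=r'\}I_\rho$. Let $B_r$ be the block of length $T-3$ at position $r$ of the pretreatment increments. Let $C_r$ be its covariance matrix and $N_r$ its third central moment tensor. Then $L_0(C_0-C_1)L_0^\intercal=\Omega$. Moreover,
\[
N_r=\sum_k\pi_k\big((H_rb_k)^{\otimes3}+\operatorname{sym}(H_rb_k\otimes\Gamma_k)+\kappa_k\big),
\]
where $\Gamma_k$ and $\kappa_k$ are the second and third moments of an error block of type $k$. They do not depend on $r$. The operator $\operatorname{sym}$ sums over the three placements of the vector. Put $\Theta=\sum_k\pi_kb_k\otimes L_0\Gamma_kL_0^\intercal$. Then
\begin{align*}
(L_1\otimes L_0\otimes L_0)(N_1-N_2)&=\Theta,\\
(L_0\otimes L_0\otimes L_0)(N_0-N_1)&=\sum_k\pi_kb_k^{\otimes3}+\operatorname{sym}\Theta .
\end{align*}
This determines $\sum_k\pi_kb_k^{\otimes3}$.

\emph{Step 3: the types.} For any $v\in\R^K$ we can now form
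\[
\Big(\sum_k\pi_k(v^\intercal\tilde b_k)\tilde b_k\tilde b_k^\intercal\Big)\Big(\sum_k\pi_k\tilde b_k\tilde b_k^\intercal\Big)^{-1}.
\]
Its eigenvectors are the $\tilde b_k$. Its eigenvalues $v^\intercal\tilde b_k$ are distinct for almost every $v$. Scaling the first coordinates to one gives the $b_k$. The shares solve $\sum_k\pi_k\tilde b_k=(1,0,\dots,0)^\intercal$. Adding the mean increment to $Hb_k$ gives the pretreatment part of $\delta(k)$.

\emph{Step 4: later trends.} For $t>T$, stationarity gives
\[
L_1\big(\operatorname{Cov}(B_1,\Delta Y_t)-\operatorname{Cov}(B_0,\Delta Y_{t-1})\big)=\sum_k\pi_kx_t(k)b_k .
\]
Together with $\sum_k\pi_kx_t(k)=0$, this determines $x_t(k)$ and hence $\delta_t(k)$.

\emph{Step 5: the effects.} By the second rank condition, there is a unique affine function $\omega_k$ of the last $\rho$ pretreatment increments with $\omega_k(\delta(l))=\one\{k=l\}$. Call its slopes $o_{kj}$, $j=T-\rho+1,\dots,T$. Since $\E[U_{it}\mid W_i]=0$, it is an unbiased classifier. This gives $\pi(k,e)$, and $ATT_t(e)$ by \eqref{est1}.

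For $j\le T-2$, the autocovariance $\sigma_e(j)=\E[U_{it}U_{i,t-j}\mid E_i=e]$ equals
\[
\E[\Delta Y_{iT}\Delta Y_{i,T-j}\mid E_i=e]-\sum_k\pi(k\mid e)\,\delta_T(k)\delta_{T-j}(k).
\]
By Assumption \ref{A6}, for $t>T$,
\begin{multline*}
\E[\omega_k\cdot(Y_{it}-Y_{iT})\mid E_i=e]\\
=\pi(k\mid e)\big(\lambda_t(k)-\lambda_T(k)+ATT_t(k,e)\big)+\sum_{u=T+1}^t\sum_jo_{kj}\,\sigma_e(u-j).
\end{multline*}
The largest lag is $T_1+K-2\le T-2$. So this equation determines $ATT_t(k,e)$, and with it $\beta_r(k)$.

\emph{Step 6: identification and the limit distribution.} The ranges of $C_0-C_1$ and $C_1-C_2$ together span the $3\rho$-dimensional column space of $(H_0,H_1,H_2)$. In any competing structure, these ranges lie in the span of the three blocks of its own trend gaps, taken over the types present among never-treated units. A competitor with at most $K$ types therefore has $K$ such types and satisfies the first rank condition. Steps 1--4 return its trends, so it satisfies the second as well. Step 5 then returns its effects. This proves identification.

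In the sample, replace ranges and null spaces by singular subspaces of the known dimensions, and use least-squares left inverses. Obtain the basis in Step 1 by projecting a fixed generic matrix, and fix a generic $v$. Near the true moments, each operation is smooth, because the relevant singular values are separated from zero and the eigenvalues in Step 3 are real and simple. The sample moments are jointly asymptotically normal, and the delta method completes the proof. \qed

\end{document}
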